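\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title{Martingale driven BSDEs with continuous drivers\\ and the exact regularity threshold for Pseudo-PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Barrasso and Russo proved that the Pseudo-PDE attached to a general Markov process has a unique decoupled mild solution when its driver is Lipschitz. We find the optimal form of this assumption. For drivers with modulus $\rho$ in $y$ and $\omega$ in $z$, existence for all Markov processes and uniqueness for all Markov processes are each equivalent to $\int_{0}^1 r\,dr/(r\rho(r)+\omega(r)^2)=\infty$. In contrast, under growth conditions, the associated BSDE has a strong solution for every continuous driver, in any dimension and any filtration. This Peano theorem rests on a compactness principle for adapted processes, which also solves non-Markovian quadratic systems of Bensoussan--Frehse type.

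\bigskip
{\bf MSC 2020} Classification. 60H10; 60H30; 60J35; 35K58.

\bigskip
{\bf KEY WORDS AND PHRASES.} Backward stochastic differential equation; decoupled mild solution; Osgood condition; Peano theorem; quadratic system.

\section{Introduction}

Pardoux and Peng \cite{PP} solved Brownian backward stochastic differential equations (BSDEs) under a Lipschitz condition on the driver. When the randomness comes from a diffusion, these equations represent semilinear parabolic PDEs. Barrasso and Russo \cite{BR} extended the correspondence to a general Markov process $X$, with space-time generator $a$ and clock $V$. Given functions $\psi=(\psi_1,\dots,\psi_d)$ in the domain of $a$, they link the BSDE
\begin{equation}\label{MBSDE}
Y=g(X_T)+\int_\cdot^T f\Big(r,X_r,Y_r,\frac{d\langle M,M[\psi]\rangle}{dV}(r)\Big)dV_r-(M_T-M_\cdot),
\end{equation}
where $M[\psi]$ is the martingale part of $\psi(\cdot,X)$, to the \emph{Pseudo-PDE}
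\begin{equation}\label{PDE}
a(u)+f(\cdot,\cdot,u,\Gamma^\psi(u))=0,\qquad u(T,\cdot)=g,
\end{equation}
where $\Gamma^{\psi_i}(u)=a(u\psi_i)-ua(\psi_i)-\psi_ia(u)$. Their main result, Theorem 5.20, gives a unique \emph{decoupled mild solution} of \eqref{PDE} when $f$ is Lipschitz in $(y,z)$. We determine what remains true without the Lipschitz condition.

For scalar Brownian equations, comparison arguments give existence for continuous drivers \cite{LSM}, and uniqueness for uniformly continuous functions of $z$ \cite{Jia}. They extend to some systems whose $i$-th equation involves only the $i$-th row of $z$, see \cite{Ham}. Comparison fails for general systems, and already for the scalar equation \eqref{MBSDE} when $X$ jumps. Three approaches have been used in its absence.

The first imposes a modulus of continuity. Osgood or monotonicity conditions in $y$, with a Lipschitz condition in $z$, are treated in \cite{Mao,XF,KP}. Closest to us, Bahlali, Essaky and Hassani \cite{BEH} reach the moduli $r\log(1/r)$ in $y$ and $r\sqrt{\log(1/r)}$ in $z$ for Brownian systems. They also allow $L^p$ data and local conditions, which we do not pursue. The second approach, due to Hamad\`ene, Lepeltier and Peng \cite{HLP}, allows continuous drivers but requires a Markovian diffusion with bounds on its densities; see \cite{HSW} for a recent extension. The third constructs weak solutions on an enlarged space, for drivers independent of $z$ \cite{BER} or affine in $z$ \cite{BRF}. To our knowledge, existence of a strong solution was unknown for non-Markovian Brownian systems, even with a bounded continuous driver. (The counterexample in \cite{BE} concerns drivers which are functionals of the path of $Y$.)

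Our first result is Theorem \ref{Main}. Consider drivers with one-sided modulus $\rho$ in $y$ and modulus $\omega$ in $z$. If
\begin{equation}\label{Osg}
\int_0^1\frac{r\,dr}{r\rho(r)+\omega(r)^2}=\infty,
\end{equation}
then \eqref{PDE} has exactly one decoupled mild solution. If the integral converges, there is an equation of this class with two solutions, and another with none. For example,
\[
\rho(r)=r\log\tfrac1r\,\log\log\tfrac1r,\qquad \omega(r)=r\big(\log\tfrac1r\,\log\log\tfrac1r\big)^{1/2}\qquad(r\text{ small})
\]
are allowed, whereas $\omega(r)=r(\log\frac1r)^{1/2+\varepsilon}$ never is. Theorem \ref{Ref} adds that existence needs no modulus when $X$ has a reference measure.

Our second result is Theorem \ref{Peano}: a BSDE with a continuous driver, subject only to growth conditions, has a solution on the given stochastic basis, in every dimension. Thus, when \eqref{Osg} fails, all the equations \eqref{MBSDE} remain solvable, although there may be no function $u$ which represents solutions of them. The same method removes the Markov assumption from an existence theorem of Xing and \v Zitkovi\'c \cite{XZ} for quadratic systems, see Theorem \ref{Quad}.

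Section \ref{S2} fixes notations and Section \ref{S3} proves the compactness principle. Section \ref{S4} treats BSDEs and Section \ref{S5} treats Pseudo-PDEs. Applications are collected in Section \ref{S6}, with one proof postponed to Appendix \ref{App}.

\section{Preliminaries and notations}\label{S2}

We fix $T>0$ and a stochastic basis $(\Omega,\F,(\F_t)_{t\in[0,T]},\Pb)$ satisfying the usual conditions. The sample point is never written. We refer to \cite{DM} for standard martingale theory.
\begin{itemize}
\item $D$ is a countable dense subset of $[0,T]$ containing $0$ and $T$.
\item $\mathcal S^2$ is the space of c\`adl\`ag adapted processes with $\E\sup_t|Y_t|^2<\infty$, and $\mathcal H_0^2$ that of square integrable martingales starting from $0$. For a vector martingale, $\langle M\rangle$ and $[M]$ are the sums of the brackets of its components.
\item A \textbf{modulus} is a continuous concave function $\rho:\R_+\to\R_+$ with $\rho(0)=0$ and $\rho(r)\ge r$. The last requirement ensures that our classes contain the Lipschitz drivers. A modulus is non-decreasing and subadditive, and $\rho(r)/r$ is non-increasing.
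\item Given moduli $\rho,\omega$, we set $\kappa(q)=\sqrt q\,\rho(\sqrt q)+\omega(\sqrt q)^2$. Then \eqref{Osg} means $\int_0^1dq/\kappa(q)=\infty$. Since $\kappa(q)\le\kappa(m)(1+q/m)$ for $m>0$, every integrable $Q\ge0$ satisfies
\begin{equation}\label{Jensen}
\E\kappa(Q)\le2\kappa(\E Q).
\end{equation}
\end{itemize}

\section{A compactness principle for adapted processes}\label{S3}

Let $S$ be a compact subset of a Euclidean space. For $J\subset D$, let $\mathbb L_J$ be the set of adapted $S$-valued families $(Y_t)_{t\in J}$, up to a.s.\ equality. For finite $J$, it is complete for $\mathbf d_J(Y,Y')=\sum_{t\in J}\E|Y_t-Y'_t|$, which metrizes convergence in probability. The usual conditions play no role in this section.

\begin{definition}
A set $\C\subset\mathbb L_J$ is \textbf{stable under pasting} if, for all $Y,Y'\in\C$, $t\in J$ and $A\in\F_t$, there is $Y''\in\C$ such that
\begin{equation}\label{paste}
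Y''_r=\one_AY_r+\one_{A^c}Y'_r\qquad\text{for all }r\in J\cap[t,T].
\end{equation}
For finite $J$, it is \textbf{almost stable} if \eqref{paste} can be achieved up to an arbitrarily small error in $\mathbf d_{J\cap[t,T]}$.
\end{definition}

Nothing is required of $Y''$ before time $t$. Almost stability passes to closures and to restrictions to subsets of $J$. By iteration, it allows approximate pasting along any finite $\F_t$-measurable partition.

\begin{theorem}\label{Compact}
Let $\A^1\supset\A^2\supset\cdots$ be non-empty subsets of $\mathbb L_D$, each stable under pasting. There exist $Y^k\in\A^k$ such that $(Y^k_t)_k$ converges in probability for every $t\in D$.
\end{theorem}

We start with finitely many times. We use the random subsequence lemma of Kabanov and Stricker \cite{KS}: a bounded sequence of $\mathcal G$-measurable random vectors converges a.s.\ along suitable $\mathcal G$-measurable indices $k_1<k_2<\cdots$.

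\begin{lemma}\label{Finite}
Let $J$ be finite, and let $\C^1\supset\C^2\supset\cdots$ be non-empty, closed, almost stable subsets of $\mathbb L_J$. Their intersection is non-empty and stable under pasting.
\end{lemma}

\begin{proof}
Let $t\in J$, and let $Y^k\in\C^k$ converge in probability at all times of $J$ larger than $t$. We claim that there are $\tilde Y^k\in\C^k$ which have the same limits at those times and also converge at $t$.

Since the sets decrease, we may pass to a subsequence and assume that the given convergences hold a.s. Choose $\F_t$-measurable indices $k_1<k_2<\cdots$ such that $Y_t^{k_j}$ converges a.s. Choose integers $n_j\ge j$ with $\Pb(k_j>n_j)\le1/j$. The processes $Y^j,\dots,Y^{n_j}$ belong to $\C^j$, and $k_j\ge j$. Pasting them along the events $\{k_j\wedge n_j=l\}$ gives $\tilde Y^j\in\C^j$ within distance $1/j$ of $Y^{k_j\wedge n_j}$ on $J\cap[t,T]$. This proves the claim.

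Start from any sequence $Y^k\in\C^k$ and apply the claim at each time of $J$, in decreasing order. We obtain a convergent sequence, whose limit lies in every $\C^k$.

Now let $Y,Y'$ lie in the intersection and let $A\in\F_t$. Choose $Y^k\in\C^k$ satisfying \eqref{paste} up to $1/k$, and apply the claim at the times smaller than $t$, in decreasing order. The limit lies in the intersection and satisfies \eqref{paste}.
\end{proof}

A diagonal argument does not give the theorem, because an extraction at time $t$ destroys convergence at earlier times. We reduce instead to an inverse system whose maps have dense range, and conclude as in the abstract Mittag-Leffler theorem \cite{Bou}. In discrete time, a related use of pointwise limit points appears in the work of Mertens and Parthasarathy \cite{MP} on stochastic games.

\begin{proof}[Proof of Theorem \ref{Compact}]
\emph{Step 1: reduction to separable spaces.}
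Let $\mathcal B_0\subset\A^1$ be a countable set meeting each $\A^k$. Given a countable $\mathcal B_i$, let $\mathcal G^i_t$ be the countable algebra generated by the events $\{Y_r\in O\}$, where $Y\in\mathcal B_i$, $r\in D\cap[0,t]$ and $O$ runs through a countable base of $S$. Form $\mathcal B_{i+1}$ by adding to $\mathcal B_i$ one $Y''\in\A^k$ satisfying \eqref{paste}, for each choice of $k$, $Y,Y'\in\mathcal B_i\cap\A^k$, $t\in D$ and $A\in\mathcal G_t^i$.

Replace $\A^k$ by $\A^k\cap\bigcup_i\mathcal B_i$, and $\F_t$ by $\sigma(\bigcup_i\mathcal G^i_t)$. For finite $J$, the space $\mathbb L_J$ is now separable. The restriction of $\A^k$ to $J$ is almost stable, since an algebra is dense in probability in the $\sigma$-field it generates.

\emph{Step 2: dense ranges.}
Let $J_1\subset J_2\subset\cdots$ be finite sets with union $D$, and let $\pi_j$ denote restriction to $J_j$. For countable ordinals $\alpha$, define closed subsets of $\mathbb L_{J_j}$ by
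\[
\C_j^0=\bigcap_k\overline{\pi_j\A^k},\qquad
\C_j^{\alpha+1}=\overline{\pi_j\C_{j+1}^\alpha},\qquad
\C_j^\alpha=\bigcap_{\beta<\alpha}\C_j^\beta\quad(\alpha\text{ limit}).
\]
By induction, $\pi_j\C^\alpha_{j+1}\subset\C_j^\alpha$, so the sets decrease with $\alpha$. They are all non-empty and almost stable. This is clear at successor steps. At $0$ it follows from Lemma \ref{Finite}, and at a limit ordinal from the same lemma along a cofinal sequence.

Fix a countable base of each $\mathbb L_{J_j}$. For each $j$ and each basic open set $O$, consider the first countable $\alpha$, if any, such that $O\cap\C_j^\alpha=\emptyset$. The supremum $\alpha^*$ of these ordinals is countable, and no set changes after $\alpha^*$. Writing $\C_j=\C_j^{\alpha^*}$, we get $\C_j=\overline{\pi_j\C_{j+1}}\neq\emptyset$ for all $j$.

\emph{Step 3: conclusion.}
Choose successively $U^j\in\C_j$ with $\mathbf d_{J_j}(\pi_jU^{j+1},U^j)\le2^{-j}$. Since $\C_j\subset\overline{\pi_j\A^j}$, there is $Y^j\in\A^j$ with $\mathbf d_{J_j}(\pi_jY^j,U^j)\le2^{-j}$. For each $t\in D$, the sequence $(Y_t^j)_j$ is Cauchy in $L^1$.
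\end{proof}

\section{Martingale driven BSDEs with a continuous driver}\label{S4}

Let $V$ be a continuous non-decreasing adapted process with $V_0=0$ and $V_T\le\bar V$ for a constant $\bar V$. Let $\hat M$ be an $\R^d$-valued square integrable martingale with $d\langle\hat M\rangle\le\Lambda\,dV$ for a constant $\Lambda>0$. For an $\R^n$-valued $M\in\mathcal H_0^2$, set $Z(M)=(d\langle M^i,\hat M^j\rangle/dV)_{i,j}$. The Kunita--Watanabe inequality gives
\begin{equation}\label{KW}
|b^\top Z(M)|^2dV\le\Lambda\,d\langle b\cdot M\rangle\quad(b\in\R^n),\qquad |Z(M)|^2dV\le\Lambda\,d\langle M\rangle.
\end{equation}
We are given $\xi\in L^2(\F_T;\R^n)$ and a \textbf{driver} $\hat f(t,y,z)\in\R^n$, progressively measurable and continuous in $(y,z)\in\R^n\times\R^{n\times d}$. A \textbf{solution} of $BSDE(\xi,\hat f)$ is a couple $(Y,M)\in\mathcal S^2\times\mathcal H^2_0$ such that
\[
Y=\xi+\int_\cdot^T\hat f(r,Y_r,Z(M)_r)\,dV_r-(M_T-M_\cdot),
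\]
the integral being a.s.\ absolutely convergent. Everything below applies equally on a subinterval $[s,T]$.

\begin{hypothesis}\label{Growth}\leavevmode
\begin{enumerate}
\item There are constants $C\ge0$, $\nu\in[0,1/\Lambda)$ and a progressive $\alpha\ge0$ with $\E\int_0^T\alpha\,dV<\infty$, such that $2y\cdot\hat f(t,y,z)\le\alpha_t+C|y|^2+\nu|z|^2$.
\item For all $R,\varepsilon>0$ there is a process $\beta\ge0$ with $\int_0^T\beta\,dV<\infty$ a.s., such that $|\hat f(t,y,z)|\le\beta_t+\varepsilon|z|^2$ when $|y|\le R$.
\end{enumerate}
\end{hypothesis}

This holds in particular if $|\hat f|\le\eta_t+C(|y|+|z|)$ with $\E\int_0^T\eta^2dV<\infty$.

\begin{definition}
A driver satisfies $H(\rho,\omega)$ if, for some constant $L$ and all arguments,
\begin{align*}
(y-y')\cdot(\hat f(t,y,z)-\hat f(t,y',z))&\le L|y-y'|\,\rho(|y-y'|),\\
|\hat f(t,y,z)-\hat f(t,y,z')|&\le L\,\omega(|z-z'|).
\end{align*}
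\end{definition}

\begin{theorem}\label{Peano}
Under Hypothesis \ref{Growth}, $BSDE(\xi,\hat f)$ has a solution. It is unique if moreover $H(\rho,\omega)$ holds with moduli satisfying \eqref{Osg}.
\end{theorem}

For a bounded Lipschitz driver, existence and uniqueness on each $[s,T]$ are given by \cite[Theorem 3.3 and Remark 3.4]{BR}. They are stated there for $n=1$; the contraction proof is the same for every $n$, with scalar products in place of products.

\begin{notation}\label{Approx}
Let $\hat f_m$ be the convolution in $(y,z)$ of $\hat f\min(1,m/|\hat f|)$ with a smooth probability density supported in the ball of radius $1/m$. Let $\mathcal N^k$ be the set of bounded progressive processes with values in $\{k,k+1,\dots\}$. For $N\in\mathcal N^1$, let $(Y^N,M^N)$ solve the BSDE with terminal value $\xi$ and the bounded Lipschitz driver $\hat f_{N_t}(t,y,z)$. Set $Z^N=Z(M^N)$ and $F^N_t=\hat f_{N_t}(t,Y^N_t,Z^N_t)$.
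\end{notation}

For each time and sample point, $\hat f_m\to\hat f$ locally uniformly. Under Hypothesis \ref{Growth}, the bound $|\hat f|\min(1,m/|\hat f|)\le m$ gives
\[
2y\cdot\hat f_m(t,y,z)\le2+\alpha_t+C(|y|+1)^2+\nu(|z|+1)^2.
\]
So, after enlarging the data, $\hat f$ and all the $\hat f_m$ satisfy item 1 with the same $\alpha,C,\nu$. Likewise they satisfy item 2 with the same $\beta$.

\begin{lemma}\label{Apriori}
Under Hypothesis \ref{Growth}, there are a c\`adl\`ag martingale $\Xi$ and a constant $c$ such that, for all $N$,
\[
|Y^N|^2\le\Xi,\qquad\E\sup_t|Y_t^N|^2+\E|M_T^N|^2\le c.
\]
\end{lemma}

\begin{proof}
We omit $N$. It\^o's formula gives
\begin{align*}
e^{CV_t}|Y_t|^2+\int_t^Te^{CV}d[M]\le{}& e^{CV_T}|\xi|^2+\int_t^Te^{CV}(\alpha+\nu|Z|^2)\,dV\\
&-2\int_t^Te^{CV}Y_-\cdot dM.
\end{align*}
The stochastic integral is a martingale, since $Y\in\mathcal S^2$ and $M\in\mathcal H^2_0$. By \eqref{KW},
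\[
|Y_t|^2+(1-\nu\Lambda)\E[\langle M\rangle_T-\langle M\rangle_t|\F_t]\le\Xi_t:=e^{C\bar V}\E\Big[|\xi|^2+\int_0^T\alpha\,dV\Big|\F_t\Big].
\]
Taking the supremum in the first inequality and using the Burkholder--Davis--Gundy (BDG) inequality, we get $\E\sup|Y|^2\le c'+c'(\E\sup|Y|^2)^{1/2}$, with $c'$ independent of $N$.
\end{proof}

The next lemma is the reason for allowing a random index $N$.

\begin{lemma}\label{Select}
Suppose that for each $t$ the $|Y^N_t|$ are a.s.\ bounded by a finite random variable not depending on $N$. Then there are $N^k\in\mathcal N^k$ such that $Y_t^{N^k}$ converges in probability for all $t\in D$.
\end{lemma}

\begin{proof}
Let $N,N'\in\mathcal N^k$ and $A\in\F_t$. Define $N''\in\mathcal N^k$ as $N$ on $[0,t)$ and as $\one_AN+\one_{A^c}N'$ on $[t,T]$. On $[t,T]$, the couple
\[
\one_A(Y^N,M^N-M^N_t)+\one_{A^c}(Y^{N'},M^{N'}-M^{N'}_t)
\]
solves the BSDE with driver $\hat f_{N''}$. By uniqueness, $Y^{N''}=\one_AY^N+\one_{A^c}Y^{N'}$ there. So Theorem \ref{Compact} applies to $\A^k=\{(\arctan Y_t^N)_{t\in D}:N\in\mathcal N^k\}$, with $\arctan$ taken coordinatewise. The assumed bound excludes infinite limits.
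\end{proof}

\begin{lemma}\label{Limit}
Assume Hypothesis \ref{Growth}. Let $N^k\in\mathcal N^k$ be such that $Y_t^{N^k}$ converges in probability for all $t\in D$. Then $(Y^{N^k},M^{N^k})$ converges uniformly in probability to a solution of $BSDE(\xi,\hat f)$.
\end{lemma}

\begin{proof}
We write $k$ for the superscript $N^k$. The events $\Omega_R=\{\sup_t\Xi_t\le R^2\}$ exhaust $\Omega$ a.s. On $\Omega_R$ we have $|F^k|\le\beta+\varepsilon|Z^k|^2$, where $\beta$ depends only on $R,\varepsilon$. Also $\E\int_0^T|Z^k|^2dV\le\Lambda c$. Hence the variables $\int_0^T|F^k|dV$ are bounded in probability. Since $V$ is continuous and $\varepsilon$ is arbitrary, we also have, for partitions $\Pi=(t_i)\subset D$ of $[0,T]$ with mesh $|\Pi|\to0$,
\begin{equation}\label{equi}
o^k_\Pi:=\max_i\int_{t_i}^{t_{i+1}}|F^k|\,dV\longrightarrow0\quad\text{in probability, uniformly in }k.
\end{equation}
Let $\Delta_i$ denote the increment over $[t_i,t_{i+1}]$, and let $Q^{k,l}_\Pi=\sum_i|\Delta_i(M^k-M^l)|^2$. As $M^k=Y^k-Y^k_0+\int_0^\cdot F^kdV$,
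\[
Q_\Pi^{k,l}\le2\sum_i|\Delta_i(Y^k-Y^l)|^2+2(o_\Pi^k+o_\Pi^l)\int_0^T(|F^k|+|F^l|)\,dV.
\]
The right side tends to $0$ in probability when $k,l\to\infty$ and then $|\Pi|\to0$. Since $\E Q_\Pi^{k,l}\le4c$, the expectation of $(Q_\Pi^{k,l})^{3/4}$ tends to $0$ as well. Burkholder's inequality for discrete martingales gives
\[
\E|M_T^k-M_T^l|^{3/2}\le c'\,\E\big[(Q_\Pi^{k,l})^{3/4}\big],
\]
with $c'$ independent of $\Pi$. So $M^k_T$ converges in $L^{3/2}$. By Fatou's lemma, the limit is the terminal value of some $M\in\mathcal H_0^2$. By the Doob and BDG inequalities, $\sup_t|M^k_t-M_t|$ and $[M^k-M]_T$ tend to $0$ in probability.

It follows that $\int_0^tF^kdV$ converges in probability for $t\in D$, and then uniformly in $t$ by \eqref{equi}. Thus $Y^k$ converges uniformly in probability to some $Y$, which is in $\mathcal S^2$ by Fatou's lemma.

Let $Z=Z(M)$. Taking a compensator does not increase expected total variation. So, for each entry,
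\[
\E\int_0^T|Z^{k,ij}-Z^{ij}|\,dV\le\E\big[[M^k-M]_T^{1/2}[\hat M]_T^{1/2}\big].
\]
This tends to $0$, because $[M^k-M]_T^{1/2}$ is bounded in $L^2$ and tends to $0$ in probability. Along a subsequence, therefore, $F^k\to F:=\hat f(\cdot,Y,Z)$, $dV\otimes d\Pb$-a.e. On $\Omega_R$,
\[
|F^k-F|\le\big(|F^k-F|\wedge2\beta\big)+\varepsilon(|Z^k|^2+|Z|^2).
\]
Apply dominated convergence to the first term, and let $\varepsilon\to0$ and $R\to\infty$. We get $\int_0^T|F^k-F|dV\to0$ in probability, and we can pass to the limit in the equation.
\end{proof}

For uniqueness we use Bihari's inequality, as in \cite{Mao}.

\begin{lemma}\label{Stab}
Let $\hat f$ satisfy $H(\rho,\omega)$ and assume \eqref{Osg}. There is a function $\delta$ with $\delta(0+)=0$ and the following property. Let $(Y,M)$ and $(Y',M')$ solve $BSDE(\xi,\hat f+R)$ and $BSDE(\xi,\hat f+R')$, for progressive processes $R,R'$. If $2\E\int_0^T|Y-Y'||R-R'|dV\le\varepsilon$, where $\varepsilon>0$, then $\sup_t\E|Y_t-Y'_t|^2\le\delta(\varepsilon)$.
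\end{lemma}

\begin{proof}
Put $r=|y-y'|$ and $q=|z-z'|$. Concavity gives $r\omega(q)\le\omega(r)(r+q)$. Since $r\le\omega(r)$,
\begin{align*}
2(y-y')\cdot(\hat f(t,y,z)-\hat f(t,y',z'))&\le2Lr\rho(r)+2L\omega(r)^2+2L\omega(r)q\\
&\le c_0\kappa(r^2)+q^2/\Lambda,
\end{align*}
with $c_0=2L+\Lambda L^2$. Let $U=|Y-Y'|^2$. By It\^o's formula and \eqref{KW}, every stopping time $\tau\le T$ satisfies
\[
\E U_\tau\le\varepsilon+c_0\E\int_\tau^T\kappa(U)\,dV.
\]
Let $h(p)$ be the right side for $\tau_p=\inf\{t:V_t\ge p\}\wedge T$. It is finite, since $\kappa$ has linear growth. A time change and \eqref{Jensen} give $h(p)\le\varepsilon+2c_0\int_p^{\bar V}\kappa(h(p'))dp'$. Bihari's inequality yields $\int_\varepsilon^{h(0)}dq/\kappa(q)\le2c_0\bar V$. We conclude by \eqref{Osg}, since $\E U_t\le h(0)$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Peano}]
Existence follows from Lemmas \ref{Apriori}, \ref{Select} and \ref{Limit}. Uniqueness follows from Lemma \ref{Stab} with $R=R'=0$.
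\end{proof}

\section{Pseudo-PDEs with a non-Lipschitz driver}\label{S5}

\subsection{The framework and the statements}

A \textbf{Markovian setting} consists of the following data, as in Sections 4 and 5 of \cite{BR}.
\begin{itemize}
\item A canonical Markov class $(\Pb^{s,x})_{(s,x)\in[0,T]\times E}$ of c\`adl\`ag paths $X$ in a Polish space $E$, whose kernel $P_{s,t}$ is measurable in time.
\item A deterministic clock $V$ and a linear operator $a$, with domain $\mathcal D(a)$, such that $M[\phi]=\phi(\cdot,X)-\phi(s,x)-\int_s^\cdot a(\phi)(r,X_r)dV_r$ is a c\`adl\`ag square integrable $\Pb^{s,x}$-martingale on $[s,T]$ for each $\phi\in\mathcal D(a)$.
\item Functions $\psi_1,\dots,\psi_d\in\mathcal D(a)$ with $a(\psi_i)\in\mathcal L_X^2$ and $d\langle M[\psi]\rangle\le\Lambda\,dV$.
\end{itemize}
Here $\mathcal L^2_X$ is the space of Borel functions which are square integrable for all the potential measures $U(s,x,B)=\E^{s,x}\int_s^T\one_B(r,X_r)dV_r$.

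A couple $(f,g)$ of real Borel functions is \textbf{admissible} if $f(t,x,y,z)$ is continuous in $(y,z)\in\R\times\R^d$ and satisfies the growth assumptions of \cite{BR}. These require $|f|\le C(1+\eta(x)+|y|+|z|)$ for some Borel $\eta\geq 0$, with $\E^{s,x}[g(X_T)^2+\int_0^T\eta(X_r)^2dV_r]<\infty$ for all $(s,x)$. We write $BSDE^{s,x}(f,g)$ for \eqref{MBSDE} on $[s,T]$ under $\Pb^{s,x}$. The condition $H(\rho,\omega)$ is understood uniformly in $x$.

\begin{definition}[{\cite[Definition 5.13]{BR}}]
A function $u\in\mathcal L_X^2$ is a \textbf{decoupled mild solution} of \eqref{PDE} if there are $v_1,\dots,v_d\in\mathcal L_X^2$ such that, with $\bar f=f(\cdot,\cdot,u,v)$, for all $(s,x)$ and $i$,
\begin{align*}
u(s,x)&=P_{s,T}[g](x)+\int_s^TP_{s,r}[\bar f(r,\cdot)](x)\,dV_r,\\
u\psi_i(s,x)&=P_{s,T}[g\psi_i(T,\cdot)](x)-\int_s^TP_{s,r}[(v_i+ua(\psi_i)-\psi_i\bar f)(r,\cdot)](x)\,dV_r.
\end{align*}
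\end{definition}

For Borel $u,\chi$, we write $u\in\mathcal D(\mathfrak a)$ and $\mathfrak a(u)=\chi$ if, under each $\Pb^{s,x}$, the process $u(\cdot,X)-u(s,x)-\int_s^\cdot\chi(r,X_r)dV_r$ has a modification $M[u]\in\mathcal H_0^2$. We use three results of \cite{BR}.
\begin{description}
\item[(F1)] (Proposition 4.17.) For $u\in\mathcal D(\mathfrak a)$ there is a Borel function $\mathfrak G^\psi(u)$ with $\langle M[u],M[\psi]\rangle=\int_s^\cdot\mathfrak G^\psi(u)(r,X_r)dV_r$ under each $\Pb^{s,x}$.
\item[(F2)] (Propositions 5.15--5.17.) Let $(f,g)$ be admissible. Then $u$ is a decoupled mild solution if and only if $u\in\mathcal D(\mathfrak a)$, $u(T,\cdot)=g$ and $\mathfrak a(u)=-f(\cdot,\cdot,u,\mathfrak G^\psi(u))$. In that case $v=\mathfrak G^\psi(u)$. The last two equalities are meant $U(s,x,\cdot)$-a.e.\ for all $(s,x)$. In particular, a solution of \eqref{PDE} with $u,u\psi_i\in\mathcal D(a)$, called classical, is a decoupled mild solution.
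\item[(F3)] (Theorem 5.18.) If $f$ is also Lipschitz in $(y,z)$, there is a Borel $u$ such that the solution of each $BSDE^{s,x}(f,g)$ satisfies $Y_t=u(t,X_t)$ a.s., for all $t\in[s,T]$.
\end{description}

\begin{theorem}\label{Main}
For two moduli $\rho,\omega$, the following are equivalent.
\begin{enumerate}
\item Condition \eqref{Osg} holds.
\item In every Markovian setting, for every admissible $(f,g)$ satisfying $H(\rho,\omega)$, equation \eqref{PDE} has at least one decoupled mild solution.
\item In every Markovian setting, for every such $(f,g)$, it has at most one.
\end{enumerate}
When they hold, the solution is $u(s,x)=Y_s^{s,x}$, where $(Y^{s,x},M^{s,x})$ is the unique solution of $BSDE^{s,x}(f,g)$.
\end{theorem}

\begin{theorem}\label{Ref}
Suppose that all the measures $U(s,x,\cdot)$ are absolutely continuous with respect to one $\sigma$-finite measure $\mu$ on $[0,T]\times E$. Then \eqref{PDE} has a decoupled mild solution for every admissible $(f,g)$.
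\end{theorem}

\subsection{Existence and uniqueness of decoupled mild solutions}

Let $(f,g)$ be admissible. Define $f_m$ as in Notation \ref{Approx}, and let $u_m$ be the function given by (F3) for $(f_m,g)$. Under $\Pb^{s,x}$ we write $Y^m,Z^m,F^m$ for the processes with constant index $N=m$. By Lemma \ref{Apriori} and linear growth, they are bounded in $L^2(dV\otimes d\Pb^{s,x})$.

\begin{proposition}\label{Pointwise}
If a subsequence of $(u_m)$ converges pointwise to a finite function $u$, then $u$ is a decoupled mild solution.
\end{proposition}

\begin{proof}
The function $u$ is Borel and $u(T,\cdot)=g$. By Lemma \ref{Limit}, each $BSDE^{s,x}(f,g)$ has a solution $(Y,M)$ with $Y_t=u(t,X_t)$ a.s., for all $t\ge s$. The process $F=f(\cdot,X,Y,Z(M))$ is in $L^2(dV\otimes d\Pb^{s,x})$. We must represent it by a function which does not depend on $(s,x)$.

Put $t^l=(t+1/l)\wedge T$ and
\[
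\chi_l(t,x)=\frac{u(t,x)-P_{t,t^l}[u(t^l,\cdot)](x)}{V_{t^l}-V_t},
\]
with value $0$ if the denominator vanishes. This happens only for a $dV$-null set of times. Let $\chi=\lim_l\chi_l$ where the limit exists in $\R$, and $\chi=0$ elsewhere. This function is Borel. By the Markov property, for $dV$-a.e.\ $t\ge s$,
\[
\chi_l(t,X_t)=\E^{s,x}[\bar F^l_t|\F_t]\quad\text{a.s.},\qquad\bar F_t^l:=\frac1{V_{t^l}-V_t}\int_t^{t^l}F\,dV.
\]
After the time change by $V$, Lebesgue's differentiation theorem gives $\bar F^l\to F$ a.e. The Hardy--Littlewood inequality gives $\sup_l|\bar F^l|\in L^2(dV\otimes d\Pb^{s,x})$. Conditional dominated convergence, for $dV$-a.e.\ fixed $t$, then shows that $\chi(\cdot,X)=F$, $dV\otimes d\Pb^{s,x}$-a.e.

Hence $u\in\mathcal D(\mathfrak a)$, $\mathfrak a(u)=-\chi$ and $M[u]=M$. By (F1), $Z(M)=\mathfrak G^\psi(u)(\cdot,X)$ a.e. So $\chi=f(\cdot,\cdot,u,\mathfrak G^\psi(u))$, $U(s,x,\cdot)$-a.e., and (F2) applies.
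\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}: item 1 implies items 2 and 3]
Fix $(s,x)$ and let $R^m=(f_m-f)(\cdot,X,Y^m,Z^m)$. This sequence is bounded in $L^2(dV\otimes d\Pb^{s,x})$. It tends to $0$ in measure, since $(Y^m,Z^m)$ is bounded in $L^2$ and $f_m\to f$ locally uniformly in $(y,z)$. As $\Xi^{1/2}\in L^2(dV\otimes d\Pb^{s,x})$,
\[
\E^{s,x}\int_s^T|Y^m-Y^l||R^m-R^l|\,dV\le2\E^{s,x}\int_s^T\Xi^{1/2}(|R^m|+|R^l|)\,dV\longrightarrow0.
\]
By Lemma \ref{Stab}, $u_m(s,x)=Y^m_s$ is a Cauchy sequence. Proposition \ref{Pointwise} gives existence.

If $u$ is any decoupled mild solution, (F1) and (F2) show that
\[
\Big(u(s,x)-\int_s^\cdot f(\cdot,\cdot,u,v)(r,X_r)\,dV_r+M[u],\ M[u]\Big)
\]
solves $BSDE^{s,x}(f,g)$. That solution is unique by Lemma \ref{Stab}. This gives uniqueness and the representation of $u(s,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ref}]
We use weak compactness, as in \cite{HLP}, with a weight that makes bounds on densities unnecessary. By Lemma \ref{Apriori}, $w=1+\sup_m|u_m|$ is finite and belongs to $\mathcal L_X^2$. Take a subsequence along which $u_m/w$ converges weakly-$*$ in $L^\infty(\mu)$. The measures $w\,dU(s,x,\cdot)$ are finite and have densities with respect to $\mu$. So $\E^{s,x}\int_s^tu_m(r,X_r)dV_r$ converges for all $s\le t$ and $x$.

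If $V_s=V_T$, then $u_m(s,x)=P_{s,T}[g](x)$ for all $m$. Otherwise, for small $\delta>0$, choose $t$ with $V_t-V_s=\delta$. Then
\[
\Big|u_m(s,x)-\frac1\delta\E^{s,x}\int_s^tu_m(r,X_r)\,dV_r\Big|\le\E^{s,x}\int_s^t|F^m|\,dV\le c(s,x)\sqrt\delta.
\]
So the subsequence converges pointwise, and Proposition \ref{Pointwise} applies.
\end{proof}

\subsection{Necessity of the integral condition}\label{Nec}

We now assume that \eqref{Osg} fails, and construct counterexamples to items 2 and 3 of Theorem \ref{Main}. Both have $d=2$, $V_t=t$ and $g=0$.

\medskip\noindent\textbf{An ordinary differential equation.}
For $0<r\le1$, set
\[
\lambda(r)=\frac{\omega(\sqrt r)\wedge1}{\sqrt r}\ge1,\qquad\gamma(r)=\rho(r)+2\omega(\lambda(r)r),\qquad\Phi(r)=\gamma(r)-\lambda(r)^2r.
\]
Since $\lambda(r)r\le\sqrt r$, we have $\gamma(0+)=0$, and concavity gives $\omega(\lambda(r)r)\ge\lambda(r)^2r$. It also gives $\rho(r)\ge\sqrt r\rho(\sqrt r)$. Therefore $\Phi\ge\kappa\wedge1$, and $\tau^*=\int_0^1dr/\Phi(r)$ is finite.

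Let $A:[0,\tau^*]\to[0,1]$ be the inverse of $r\mapsto\int_0^rdq/\Phi(q)$. It is $C^1$, with $A(0)=A'(0)=0$. Choose $0=t_1<t_2<\cdots$ tending to $T$, with $t_{j+1}-t_j\le\tau^*$. For $t\in I_j:=[t_j,t_{j+1})$, set
\[
A_t=A(t_{j+1}-t)>0,\qquad\lambda_t=\lambda(A_t),\qquad\gamma_t=\gamma(A_t),\qquad h_j=A_{t_j}.
\]
Both $A_t$ and $\gamma_t$ tend to $0$ as $t\uparrow t_{j+1}$. On $I_j$,
\begin{equation}\label{ODE}
\frac{dA_t}{dt}=\lambda_t^2A_t-\gamma_t,\qquad\text{so}\qquad A_t=\int_t^{t_{j+1}}e^{-\int_t^r\lambda_q^2dq}\,\gamma_r\,dr.
\end{equation}

\noindent\textbf{The Markov process.}
Let $E=\mathbb N^*\times[-1,1]^{\mathbb N^*}\times[0,1]$, with points $x=(j,\theta,w)$, and let $\Sigma\theta=(\theta_2,\theta_3,\dots)$. Call $x$ \emph{active at time $t$} if $w=0$ and $t\in I_j$, and let $\iota(t,x)$ be the indicator of this property. An inactive state does not move. An active state jumps to $(j,\theta,1/\lambda_t)$ at rate $\lambda_t^2$, and to $(j+1,\Sigma\theta,0)$ at rate $1$.

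There is at most one jump in each $I_j$. There is at most one jump of the first kind in all, and the expected number of jumps of the second kind is at most $T$. So the paths have finitely many jumps, all before $T$. The usual construction from exponential variables is Borel in $(s,x)$, and gives a canonical Markov class which is measurable in time.

Take $\psi_1=w$ and $\psi_2=j$. Let $\mathcal D(a)$ be spanned by $\psi_2$ and the bounded Borel functions which are $C^1$ in time with bounded derivative. Set
\[
a(\phi)=\partial_t\phi+\iota\,\big\{\lambda_t^2[\phi(t,j,\theta,1/\lambda_t)-\phi]+[\phi(t,j+1,\Sigma\theta,0)-\phi]\big\}.
\]
Each $M[\phi]$ is a compensated sum of bounded jumps whose expected number is finite. It is thus a square integrable martingale. We have $d\langle M[\psi_i]\rangle=\iota(t,X_t)dt$, $a(\psi_1)=\iota\lambda$ and $a(\psi_2)=\iota$. Finally $\E^{s,x}\int_s^T\iota(t,X_t)\lambda_t^2dt\le1$, because this is the expected number of jumps of the first kind. We have therefore defined a Markovian setting.

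\medskip\noindent\textbf{The drivers.}
Let
\[
G_t(y,z_1)=\sgn(y)\,\rho(|y|\wedge A_t)-2\sgn(z_1)\,\omega(|z_1|\wedge\lambda_tA_t).
\]
The function $y\mapsto G_t(y,-\lambda_ty)$ is odd, bounded by $\gamma_t$, and equal to $\gamma_t$ for $y\ge A_t$. Define
\[
f^0=\iota\,\{G_t(y,z_1)-z_2\},\qquad f^1=f^0+\iota\,\theta_1(y+z_2+\theta_1h_{j+1}).
\]
Both are admissible with $g=0$. Their increments are bounded by $3\rho(|y-y'|)+6\omega(|z-z'|)$, so they satisfy $H(\rho,\omega)$.

\begin{proposition}\label{Two}
Equation \eqref{PDE} with data $(f^0,0)$ has two classical solutions.
\end{proposition}

\begin{proof}
One is $0$. Let $u=A_t$ on $\{j=1,\ w=0,\ t<t_2\}$, and $u=0$ elsewhere. Then $u$, $u\psi_1=0$ and $u\psi_2=u$ belong to $\mathcal D(a)$. On that set, $\Gamma^\psi(u)=(-\lambda_tA_t,-A_t)$, so the driver equals $\gamma_t+A_t$, while $a(u)=-\gamma_t-A_t$ by \eqref{ODE}. Elsewhere all the terms vanish.
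\end{proof}

\begin{proposition}\label{None}
Equation \eqref{PDE} with data $(f^1,0)$ has no decoupled mild solution.
\end{proposition}

\begin{proof}
Suppose that $u$ is one, with associated function $v$. By (F2), for $s\le t$,
\begin{equation}\label{Dyn}
u(s,x)=\E^{s,x}\Big[u(t,X_t)+\int_s^tf^1(\cdot,\cdot,u,v)(r,X_r)\,dr\Big].
\end{equation}
So $u(\cdot,x)$ is constant on $[s,t]$ if $x$ is inactive on $[s,t)$. Thus $u=0$ where $w>0$. Moreover, $u(t,j,\theta,0)$ vanishes for $t\ge t_{j+1}$, and equals a Borel function $b_j(\theta)$ for $t\le t_j$.

\emph{Step 1: the equation at one state.}
Fix $x=(j,\theta,0)$ and work under $\Pb^{t_j,x}$. Write
\[
y(t)=u(t,x),\quad F(t)=f^1(t,x,y(t),v(t,x)),\quad b=b_{j+1}(\Sigma\theta),\quad c=\theta_1(b+\theta_1h_{j+1}).
\]
Let $p(t)=\exp(-\int_{t_j}^t(1+\lambda_r^2)dr)$ be the probability that no jump has occurred by time $t$. It is positive on $I_j$. By \eqref{Dyn}, $p(t)y(t)+\int_{t_j}^tp(b+F)dr$ is constant on $[t_j,t_{j+1}]$. Hence
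\begin{equation}\label{py}
p(t)y(t)=\int_t^{t_{j+1}}p(r)(b+F(r))\,dr.
\end{equation}
In particular, $y$ is continuous on $I_j$, and $u(\cdot,X)$ is c\`adl\`ag there.

At a jump of the first kind, $(u,\psi_1,\psi_2)$ changes by $(-y(t),1/\lambda_t,0)$. At one of the second kind, it changes by $(b-y(t),0,1)$. Compensating $[M[u],M[\psi_i]]$ and using (F1) and (F2), we find
\[
v(t,x)=(-\lambda_ty(t),\,b-y(t))\quad\text{for a.e.\ }t\in I_j.
\]
So $b+F=y+c+G(y,-\lambda y)$ a.e. We solve \eqref{py} as a linear equation in $py$ and subtract \eqref{ODE}. This gives
\begin{equation}\label{diff}
y(t)-A_t=\int_t^{t_{j+1}}e^{-\int_t^r\lambda_q^2dq}\,\big[c+G_r(y(r),-\lambda_ry(r))-\gamma_r\big]\,dr.
\end{equation}

\emph{Step 2: amplification of the sign of $c$.}
Suppose $c>0$. The bracket in \eqref{diff} is at least $c-2\gamma_r$, so $y>A$ near $t_{j+1}$. If $y-A$ had a zero in $I_j$, it would have a largest one, $t$. The bracket would equal $c$ on $(t,t_{j+1})$, contradicting \eqref{diff}. So $y>A$ on $I_j$. The case $c<0$ is symmetric. Therefore
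\begin{equation}\label{amp}
c\ne0\quad\Longrightarrow\quad\sgn(c)\,b_j(\theta)>h_j.
\end{equation}

\emph{Step 3: contradiction.}
Let the $\theta_i$ be independent and uniform on $[-1,1]$, and put $B_j=b_j(\theta_j,\theta_{j+1},\dots)$. Since $\theta_j$ is independent of $B_{j+1}$, we have $\theta_j(B_{j+1}+\theta_jh_{j+1})\ne0$ a.s. By \eqref{amp}, $|B_j|>h_j$ a.s., for every $j$. Applying \eqref{amp} again, the signs $s_j=\sgn B_j\in\{-1,1\}$ satisfy
\[
s_j=\sgn(\theta_j)\,s_{j+1}\quad\text{a.s.}
\]
As $s_{j+1}$ is independent of $(\theta_1,\dots,\theta_j)$, every $s_j$ is centered, and
\[
\E[s_1|\theta_1,\dots,\theta_j]=\sgn(\theta_1\cdots\theta_j)\,\E s_{j+1}=0.
\]
Martingale convergence gives $s_1=0$, which is absurd.
\end{proof}

Propositions \ref{Two} and \ref{None} complete the proof of Theorem \ref{Main}.

\begin{remark}
By Theorem \ref{Peano}, every $BSDE^{s,x}(f^1,0)$ nevertheless has a solution. Step 3 above is a form of Tsirelson's argument \cite{Tsi}, and Levy \cite{Lev} uses a related measurability obstruction for stationary equilibria of games. For ordinary differential equations in Banach spaces, non-existence under every non-Osgood modulus is due to Shkarin \cite{Shk}.
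\end{remark}

\section{Examples of applications}\label{S6}

\subsection{Semilinear PDEs and Brownian BSDEs}

Let $a=\partial_t+\frac12\mathrm{Tr}(\alpha\nabla^2)+\mu\cdot\nabla$, with bounded Borel coefficients, and let $\psi$ be the identity. Fix a Markov class solving the martingale problem, as in \cite[Section 6.1]{BR}. Then \eqref{PDE} reads
\[
a(u)+f(\cdot,\cdot,u,\alpha\nabla u)=0,\qquad u(T,\cdot)=g.
\]
For admissible data satisfying $H(\rho,\omega)$ and \eqref{Osg}, it has a unique decoupled mild solution, however degenerate $\alpha$ is. If $\alpha$ is uniformly elliptic, Krylov's estimate \cite[Chapter 2]{Kry} shows that the potential measures have Lebesgue densities. Theorem \ref{Ref} then gives existence for all admissible data.

Condition \eqref{Osg} is also necessary for the uniqueness part of Theorem \ref{Peano} in the Brownian case, already for $n=2$, $d=1$ and $\xi=0$. Suppose that it fails, identify $\R^2$ with $\mathbb C$, and let
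\[
\hat f(y,z)=\rho(|y|)\frac y{|y|}-2i\,\omega\Big(\frac{|z|}{\sqrt2}\Big)\frac z{|z|},
\]
with $0/0=0$. This driver has linear growth and satisfies $H(\rho,\omega)$, and $0$ is a solution. With the notation of Section \ref{Nec}, set $Y_t=A_t\exp(i\sqrt2\int_0^t\lambda\,dW)$ and $Z_t=i\sqrt2\lambda_tY_t$ for $t<t_2$, and $Y=Z=0$ afterwards. Both are bounded and $Y$ is continuous. By \eqref{ODE} and It\^o's formula, for $t<t_2$,
\[
dY=-\gamma\,\frac{Y}{|Y|}\,dt+Z\,dW=-\hat f(Y,Z)\,dt+Z\,dW.
\]
This is a second solution.

\subsection{Non-Markovian quadratic systems}

We return to the framework of Section \ref{S4}, and write $z^i$ for the $i$-th row of $z$.

\begin{hypothesis}\label{HQ}\leavevmode
\begin{enumerate}
\item There are $C>0$ and finitely many vectors $b_l$, whose non-negative combinations fill $\R^n$, such that $b_l\cdot\hat f(t,y,z)\le C(1+|b_l^\top z|^2)$.
\item For each $R$ there is $C_R$ such that, for each $\varepsilon>0$ and some constant $K_{R,\varepsilon}$,
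\[
|\hat f^i(t,y,z)|\le C_R\Big(|z^i||z|+\sum_{j<i}|z^j|^2\Big)+\varepsilon|z|^2+K_{R,\varepsilon}\qquad(|y|\le R,\ i\le n).
\]
\end{enumerate}
\end{hypothesis}

These are versions of the a priori boundedness and Bensoussan--Frehse conditions. Under such conditions, Xing and \v Zitkovi\'c \cite{XZ}, following \cite{BF}, solved Markovian systems with a non-degenerate diffusion and a locally H\"older terminal function. The non-Markovian results known to us need further assumptions of structure, smallness or regularity; see \cite{FHT} and its references.

\begin{theorem}\label{Quad}
Suppose that all martingales of the filtration are continuous, that $\xi$ is bounded, and that Hypothesis \ref{HQ} holds. Then $BSDE(\xi,\hat f)$ has a solution with $Y$ bounded.
\end{theorem}

The proof is in Appendix \ref{App}. No uniqueness is asserted.

\appendix
\section{Proof of Theorem \ref{Quad}}\label{App}

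We keep Notation \ref{Approx}. The $\hat f_m$ satisfy Hypothesis \ref{HQ} with constants independent of $m$, which we denote by the same letters. Each $Y^N$ is bounded and continuous.

\emph{Step 1: a uniform bound.}
By item 1, \eqref{KW} and It\^o's formula, the process $\exp(2C\Lambda(b_l\cdot Y^N+CV))$ is a bounded submartingale. So $b_l\cdot Y^N\le|b_l|\|\xi\|_\infty+C\bar V$ for all $l$. Hence $|Y^N|\le R$ for a constant $R$ independent of $N$.

\emph{Step 2: a Lyapunov function.}
We use the function of \cite{BF,XZ}, and include the computation. For $w\in\R^n$ and parameters $\lambda_i\ge2$, set
\[
\phi_i=\cosh(\lambda_iw_i),\qquad H_{n+1}=0,\qquad H_i=e^{\phi_i+H_{i+1}},\qquad Q_i=H_1\cdots H_i,
\]
and $h=H_1-H_1(0)$. Put $e_{n+1}=0$ and $e_i=\phi_i'z^i+H_{i+1}e_{i+1}$. Differentiation gives $\partial_ih=Q_i\phi_i'$ and
\[
\nabla^2h[z]:=\sum_{i,j}\partial_{ij}h\;z^i\cdot z^j=\sum_iQ_i\big(|e_i|^2+\phi_i''|z^i|^2\big).
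\]
Since $Q_i\phi'_iz^i=Q_ie_i-Q_{i+1}e_{i+1}$,
\[
C_R\sum_i|\partial_ih||z^i||z|\le\frac1{2\Lambda}\sum_iQ_i|e_i|^2+2\Lambda C_R^2|z|^2\sum_iQ_i.
\]
So, for $|y|\le R$,
\[
\frac1{2\Lambda}\nabla^2h[z]-\nabla h\cdot\hat f_m\ge\sum_jQ_jc_j|z^j|^2-(\varepsilon|z|^2+K_{R,\varepsilon})\sum_i|\partial_ih|,
\]
where
\[
c_j=\frac{\lambda_j^2}{2\Lambda}-2\Lambda C_R^2\sum_i\frac{Q_i}{Q_j}-C_R\sum_{i>j}\frac{Q_i}{Q_j}|\phi_i'|.
\]
For $i\le j$ we have $1\le Q_i\le Q_j$. For $i>j$, both $Q_i/Q_j$ and $\phi_i'$ are bounded on $\{|w|\le2R\}$ in terms of $\lambda_{j+1},\dots,\lambda_n$ only. We choose $\lambda_n,\dots,\lambda_1$ in this order so that all $c_j\ge2$ on that ball, and then choose $\varepsilon$ small. The lower bound is then at least $|z|^2-K$, for a constant $K$. Moreover $h$ is convex, and $|w|^2\le h(w)\le K'|w|^2$ on the ball.

Let $\sigma\le\tau$ be stopping times, and let $\zeta$ be $\F_\sigma$-measurable with $|\zeta|\le R$. Apply It\^o's formula to $h(Y^N-\zeta)$. By \eqref{KW} and convexity, its second order term is at least $\frac1{2\Lambda}\nabla^2h[Z^N]dV$. So, for a constant $c$,
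\begin{equation}\label{Lyap}
|Y^N_\sigma-\zeta|^2+\E\Big[\int_\sigma^\tau|Z^N|^2dV\Big|\F_\sigma\Big]\le c\,\E\big[|Y_\tau^N-\zeta|^2+V_\tau-V_\sigma\big|\F_\sigma\big].
\end{equation}
The right side is uniformly bounded. By the energy inequality, $\int_0^T|Z^N|^2dV$ is bounded in $L^2$, uniformly in $N$. The same then holds for $\int_0^T|F^N|dV$.

\emph{Step 3: a continuous limit.}
Lemma \ref{Select} provides $N^k\in\mathcal N^k$ such that $Y^k_t:=Y_t^{N^k}$ converges in probability to some $Y_t$, for all $t\in D$. The mean variation of $(Y_t)_{t\in D}$ is at most $\sup_k\E\int_0^T|F^k|dV$. So it is a bounded quasimartingale, and a.s.\ has one-sided limits along $D$ at every point. Let $\bar Y$ be the c\`adl\`ag adapted process of its right limits, with $\bar Y_T=\xi$.

If $\sigma,\tau$ take finitely many values in $D$, then \eqref{Lyap} gives
\begin{equation}\label{Lyap2}
\E|Y_\sigma-\zeta|^2\le c\,\E\big[|Y_\tau-\zeta|^2+V_\tau-V_\sigma\big].
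\end{equation}
Taking $\sigma=t$, $\zeta=\bar Y_t$ and $\tau\downarrow t$, we get $Y_t=\bar Y_t$ a.s., for $t\in D$. By approximation from the right, \eqref{Lyap2} holds for $\bar Y$ and all stopping times.

Since all martingales are continuous, every stopping time $\tau$ with values in $(0,T]$ is announced by a sequence $(\sigma_j)$, and $\zeta_j=\E[\bar Y_\tau|\F_{\sigma_j}]\to\bar Y_\tau$. Applying \eqref{Lyap2} to $\sigma_j,\tau,\zeta_j$ yields $\bar Y_{\tau-}=\bar Y_\tau$. Thus $\bar Y$ is continuous.

\emph{Step 4: passage to the limit.}
For a partition $(t_i)\subset D$, let
\[
\Theta^k=\max_i\ \sup_{t_i\le t\le t_{i+1}}\big(|Y^k_{t_{i+1}}-\bar Y_t|^2+V_{t_{i+1}}-V_{t_i}\big).
\]
By \eqref{Lyap} with $\sigma=t$, $\tau=t_{i+1}$ and $\zeta=\bar Y_t$, we have $|Y_t^k-\bar Y_t|^2\le c\,\E[\Theta^k|\F_t]$ for all $t$. Now $\E\Theta^k\to0$ when $k\to\infty$ and then the mesh tends to $0$. By Doob's inequality, $\sup_t|Y^k_t-\bar Y_t|\to0$ in probability, and hence in $L^2$. It\^o's formula gives
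\[
\E\langle M^k-M^l\rangle_T\le2\,\E\Big[\sup_t|Y_t^k-Y_t^l|\int_0^T|F^k-F^l|\,dV\Big]\longrightarrow0.
\]
So $M^k$ converges to some $M$ in $\mathcal H_0^2$, and $Z^k\to Z(M)$ in $L^2(dV\otimes d\Pb)$. By the quadratic bound, $(F^k)$ is uniformly integrable. It therefore converges to $\hat f(\cdot,\bar Y,Z(M))$ in $L^1(dV\otimes d\Pb)$, and $(\bar Y,M)$ is a solution. \qed

\end{document}
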